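# A short proof of the self-reduction theorem for matroid path-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hliněný showed that a path-decomposition of width at most $t$ of an $n$-element matroid can be constructed with $O(n^2)$ calls to an oracle deciding whether path-width is at most $t$. We give a short proof that treats represented and abstract matroids together. Its core is one rank inequality and one observation about the doubled complete graph. For represented matroids, the new reduction works over any field, never extends the field, and is polynomial in both $n$ and $t$.

## 1. Introduction

We use standard matroid terminology [13], and write $S+e$ and $S-e$ for adding and removing an element. The connectivity function of a matroid $M$ on $E$ is
$$\lambda_M(S)=r(S)+r(E-S)-r(E).$$
A *cut* of an ordering of $E$ is a partition $(P,Q)$ into a prefix and a suffix. The *width* of the ordering is the maximum of $\lambda_M(P)=\lambda_M(Q)$ over its cuts. Orderings are also called *path-decompositions*, and their least width is the *path-width* $\operatorname{pw}(M)$.

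### Previous results

Suppose that $t$ is fixed and an oracle decides whether a matroid has path-width at most $t$. Hliněný [7] showed how to construct an ordering of width at most $t$, if one exists, with $O(n^2)$ oracle calls and

- $O(n^4)$ further time, for a matroid represented over a fixed finite field (his main result, Theorem 3.2);
- $O(n^2)$ rank queries, for a matroid given by a rank oracle (Theorem 4.4).

He also derived a nonuniform $O(n^3)$ algorithm without an oracle over each finite field (Theorem 4.3).

His algorithm extends a prefix greedily. To test a prefix, it replaces that prefix by a projective geometry of rank $t$ and $t+1$ further points in general position, constructed in a tower of extension fields. Correctness rests on six auxiliary lemmas and a case analysis of circuits. Abstract matroids require a modified construction and two more lemmas. I know of no other proof of the self-reduction.

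Over a fixed finite field there are also direct algorithms. Jeong, Kim and Oum [9] gave a uniform $O(n^3)$ algorithm for fixed $t$, by a considerably more involved dynamic program. Building on it, Choi, Korhonen and Oum [1] obtained time $O(n^2)$ for a matrix in standard form. These algorithms do not cover infinite fields or rank oracles. For rank oracles, Nagamochi [12] gave an $n^{O(t)}$ algorithm.

### What is new

We assume $t\ge1$. In a matroid of path-width $0$ every element is a loop or a coloop, so every ordering is optimal.

**Theorem 1.** *Let $M$ be an $n$-element matroid, given either by a matrix with at most $n$ rows over a field $\mathbb F$, or by a rank oracle. Suppose that an oracle $\mathcal P$ decides whether $\operatorname{pw}(N)\le t$ for matroids $N$ given in the same way. There is an algorithm, uniform in $t$, that finds an ordering of $M$ of width at most $t$ or correctly reports that $\operatorname{pw}(M)>t$. It calls $\mathcal P$ at most $n(n+1)/2$ times, on matroids with at most $n+(t+1)^2$ elements. Moreover:*

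*(a) For a matrix, all calls are on matrices over $\mathbb F$ itself, and the algorithm takes $O(n^4+t^3n^3)$ further steps, counting a field operation as one step.*

*(b) For a rank oracle, the algorithm makes $O(tn^2)$ rank queries outside the calls to $\mathcal P$. Each rank query made by $\mathcal P$ is answered using at most $2^{t+1}$ rank queries to $M$.*

This gives all the guarantees of Theorems 3.2 and 4.4 of [7]. The arbitrary field, the absence of field extensions and the polynomial dependence on $t$ in (a) go beyond them. The main contribution is the proof, in Sections 2–4, which uses only textbook matroid theory. Section 5 recovers the cubic-time consequence as well.

The greedy scheme is Hliněný's, as is the idea of replacing the prefix by a small gadget that forces a cut of connectivity $t$. It has precedents in [8] and in the "scaffolding" of Fellows and Langston [2]. Doubled edges also occur in Kashyap's NP-hardness proof [10]. Our change is to make the part that forces the cut *skew* to the given matroid, and to attach it by triangles. Rank counting then replaces both general position and the analysis of circuits.

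## 2. Two observations

Call a set $R\subseteq E$ **good** in $M$ if it has an ordering in which every suffix $S$, including $R$ itself, satisfies $\lambda_M(S)\le t$. Thus $E$ is good exactly when $\operatorname{pw}(M)\le t$. Every nonempty good set $R$ has an element $f$ such that $R-f$ is good. So it suffices to test goodness using $\mathcal P$.

First we make the complement of $R$ small, by a standard observation (compare [3, (5.3)]).

**Lemma 2.** *Let $X=E-R$. Neither of the following moves changes $\lambda(S)$ for any $S\subseteq R$:*

- *deleting an element $x\in X$ with $x\in\operatorname{cl}(X-x)$;*
- *contracting an element $x\in X$ with $x\notin\operatorname{cl}(R)$.*

*If neither move is possible, then $X$ is independent and $|X|=\lambda(R)$.*

*Proof.* The deletion preserves $r(S)$, $r(E-S)$ and $r(E)$. The contraction preserves the first and lowers the other two by one. If neither move is possible, then $X$ is independent and $R$ is spanning, so $\lambda(R)=r(X)=|X|$. ∎

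Let $K$ be the cycle matroid of the complete graph on $t+1$ vertices with every edge doubled. We also write $K$ for its ground set. It has rank $t$; fix a basis $b_1,\dots,b_t$.

**Lemma 3.** *Every ordering of $K$ has a cut both of whose sides span $K$.*

*Proof.* Take the shortest prefix $P$ that connects all the vertices, and let $e$ be its last edge. The vertices can be split into nonempty sets $U,W$ with no edge of $P-e$ between them. The suffix then contains at least one of the two copies of every $U$–$W$ edge, so it too connects all the vertices. ∎

## 3. The gadget

Let $X=\{x_1,\dots,x_k\}$ be independent in $M$, where $k\le t$, and let $R=E-X$. A **gadget** for $(M,X)$ is any matroid $N$ obtained by extending $M\oplus K$ by elements $c,z_1,\dots,z_k$ so that
$$X+c\qquad\text{and}\qquad\{b_i,x_i,z_i\}\quad(1\le i\le k)$$
are circuits. For vectors, take
$$c=x_1+\dots+x_k,\qquad z_i=b_i+x_i .$$
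If $k=0$, then $c$ is a loop. A construction for abstract matroids is given in Section 4.

**Lemma 4.** *For every gadget $N$, we have $\operatorname{pw}(N)\le t$ if and only if $R$ is good in $M$.*

*Proof.* Put $Z=\{z_1,\dots,z_k\}$, and take ranks and closures in $N$. The added elements are spanned by $E\cup K$, so $r(N)=r(M)+t$. Since $c\in\operatorname{cl}(E)$,
$$r(K\cup S)=t+r(S)\qquad\text{for }S\subseteq E+c. \tag{1}$$
The set $E\cup Z$ has the same closure as $E\cup\{b_1,\dots,b_k\}$, so its rank is $r(M)+k$. Hence
$$r(S\cup Z')=r(S)+|Z'|\qquad\text{for }S\subseteq E,\ Z'\subseteq Z. \tag{2}$$

**Suppose that $R$ is good.** Order $N$ as
$$K,\ z_1,\dots,z_k,\ c,\ X,\ R,$$
using an ordering of $R$ that witnesses goodness. Each cut $(P,Q)$ is of one of three kinds.

- If $P\subseteq K$, then $\lambda_N(P)\le r(P)\le t$.
- If $K\subseteq P$ and $R\subseteq Q$, put $i=|P\cap Z|$. Then $P$ is spanned by $K\cup\{z_1,\dots,z_i\}$, and $Q$ is spanned by $E\cup\{b_{i+1},\dots,b_k\}$. So $\lambda_N(P)\le(t+i)+(r(M)+k-i)-r(N)=k\le t$.
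- If $Q\subseteq R$, then $P$ is spanned by $K\cup(E-Q)$, so $\lambda_N(Q)\le\lambda_M(Q)\le t$.

Thus $\operatorname{pw}(N)\le t$.

**For the converse,** we first show that every partition $(P,Q)$ of $E(N)$ satisfies
$$P\text{ spans }K\quad\Longrightarrow\quad\lambda_M(Q\cap R)\le\lambda_N(Q). \tag{3}$$
Put $S=Q\cap R$ and $j=|Q\cap Z|$. The set $P\cup Z$ spans $K\cup Z$, and hence $X$. It also contains $R-S$. By (1) and (2),
$$r(P)+j\ge r(P\cup Z)\ge t+r(E-S),\qquad r(Q)\ge r(S)+j.$$
Adding these inequalities and subtracting $j+r(N)$ gives (3).

Now take an ordering of $N$ of width at most $t$. By Lemma 3, it has a cut $(P_0,Q_0)$ both of whose sides span $K$. Let $A=P_0\cap(E+c)$ and $B=Q_0\cap(E+c)$. By (1),
$$t\ge\lambda_N(P_0)\ge t+r(A)+r(B)-r(M).$$
So $N|(E+c)$ is the direct sum of its restrictions to $A$ and $B$, and the circuit $X+c$ lies in one of them. Reversing the ordering if necessary, assume that $X+c\subseteq B$. Then $A\subseteq R$, and $M|A$ is a direct summand of $M$.

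Give $A$ and $R-A$ their inherited orders. Applying (3) to the cuts from $(P_0,Q_0)$ onwards shows that every suffix of $R-A$ has $\lambda_M\le t$. Applying it, with the sides exchanged, to the cuts up to $(P_0,Q_0)$ shows the same for every prefix of $A$.

List $R-A$ in order, followed by $A$ in reverse. A suffix of this list is either a prefix of $A$, or a set $S\cup A$ with $S$ a suffix of $R-A$. In the second case $\lambda_M(S\cup A)=\lambda_M(S)$, because $M|A$ is a direct summand. Hence $R$ is good. ∎

## 4. Proof of Theorem 1

We may assume $t<n$, since otherwise every ordering works. The algorithm keeps the set $R$ of unlisted elements and a minor $H$ of $M$ whose ground set contains $R$. Initially $R=E$ and $H=M$. While $R$ is nonempty, it tries the elements $f\in R$ in turn, as follows.

1. Apply the moves of Lemma 2 to a copy of $H$, with respect to $R-f$, until none is possible. Call the result $H'$, and put $X'=E(H')-(R-f)$.
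2. If $|X'|\le t$, build a gadget for $(H',X')$ and submit it to $\mathcal P$.
3. If the answer is yes, *accept* $f$: append it to the list, replace $(H,R)$ by $(H',R-f)$, and start the next round.

If no element is accepted in some round, it reports that $\operatorname{pw}(M)>t$.

**Correctness.** By Lemma 2 and induction, $\lambda_{H'}$ and $\lambda_M$ agree on the subsets of $R-f$. Also, $X'$ is independent in $H'$ and $|X'|=\lambda_M(R-f)$. If $|X'|>t$, then $R-f$ is not good, and otherwise Lemma 4 applies. So a tried element $f$ is accepted exactly when $R-f$ is good in $M$.

Consequently, if $\operatorname{pw}(M)\le t$, every round succeeds. Conversely, if every round succeeds, then every proper suffix of the output is good, so the output has width at most $t$.

**Counting.** There are at most $n(n+1)/2$ trials. A gadget adds at most $t(t+1)+t+1=(t+1)^2$ elements.

At the start of a round, $|E(H)-R|=\lambda_H(R)\le t$. Removing $f$ from $R$ raises the first quantity by one and lowers the second by at most one. So Step 1 makes at most two moves. Finding them takes $O(t)$ rank evaluations, each on a set that has, or whose complement has, at most $t+1$ elements.

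**(a) Matrices.** Represent $K$ in $t$ new coordinates by two copies of each unit vector $b_i$ and of each difference $b_i-b_j$ with $i<j$. Use the sums in Section 3 for $c$ and the $z_i$. This gives a gadget over $\mathbb F$.

After one Gaussian elimination, costing $O(n^3)$, keep the current minor in standard form, with an identity submatrix on a basis $J$. A move needs at most one pivot and costs $O(n^2)$. The rank of a set $S$ is $|S\cap J|$ plus the rank of the submatrix with rows $J-S$ and columns $S-J$. For the sets in Step 1, this submatrix has at most $t+1$ rows or at most $t+1$ columns, so its rank takes $O(t^2n)$ steps to compute. A trial, including writing down the gadget, therefore costs $O(n^2+t^3n)$.

**(b) Rank oracles.** The set $I$ of elements contracted so far is independent in $M$. The rank of $S$ in the current minor is thus $r_M(S\cup I)-|I|$, which costs one query. This gives $O(tn^2)$ queries in all.

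To build the gadget, recall that the *principal extension* of a matroid on a set $F$ adds an element $p$ with
$$r(S+p)=\min\{r(S)+1,\ r(S\cup F)\} \tag{4}$$
for all sets $S$ of old elements [13, Section 7.2]. If $F$ is independent, then (4) shows that $F+p$ is a circuit. So we obtain a gadget from $H'\oplus K$ by successive principal extensions on $X'$ and on the pairs $\{b_i,x_i\}$. There are at most $t+1$ extensions. By (4), a rank in the gadget is computed from at most $2^{t+1}$ ranks in $H'\oplus K$, each costing one query to $M$. ∎

## 5. The cubic-time consequence

Theorem 1 is now proved. For completeness we also recover [7, Theorem 4.3].

**Corollary 5.** *For each finite field $\mathbb F$ and each $t$, there is an $O(n^3)$ algorithm that, given an $n$-element matroid $M$ represented over $\mathbb F$, finds an ordering of width at most $t$ or reports that none exists.*

As in [7], the oracle is replaced by two general results on branch-width. Here MSO means monadic second-order logic with a predicate for independence.

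- **Well-quasi-ordering** [3]. The matroids of bounded branch-width representable over a fixed finite field contain no infinite antichain under minors.
- **Model checking** ([5, 6]; with free variables, [14, Sections 3–4]). Fix a finite field, an integer $w$ and an MSO formula $\varphi(R)$. Given a loopless $n$-element matroid represented over that field, in time $O(n^3)$ one can either conclude that its branch-width exceeds $w$, or build a labelled tree on which $\varphi(R)$ can be evaluated in time $O(n)$ for any given set $R$.

*Proof.* Loops can be listed last, so assume there are none. Branch-width is at most path-width plus one, as an ordering gives a caterpillar decomposition. It therefore suffices to express "$R$ is good" by an MSO formula. We then build the tree once, with $w=t+1$, and run the greedy algorithm using $O(n^2)$ evaluations of the formula.

Use the gadgets made by principal extensions. All of them are representable over one finite field $\mathbb F'$, the extension of $\mathbb F$ of degree $(t+1)^{t+1}$. Indeed, as in [7, Lemma 2.7], a principal extension on vectors $v_0,\dots,v_m$ with $m\le t$ is represented by $\sum_i\alpha^iv_i$, where $\alpha$ has degree $t+1$ over the current field. This is because a linear form over the current field vanishes on that sum exactly when it vanishes on every $v_i$.

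Path-width does not increase under minors, and restoring a deleted element at the end of an ordering raises its width by at most one. So the excluded minors for path-width at most $t$ have path-width at most $t+1$. By well-quasi-ordering, the $\mathbb F'$-representable ones form a finite list $\mathcal L$.

Given $R$, choose a basis $I$ of $M/R$, and extend it by a set $X$ to a basis of $M\setminus R$. The minor $H=(M/I)|(R\cup X)$ arises by the moves of Lemma 2, and no further move is possible. By Lemma 4, $R$ is good if and only if there are such sets $I$ and $X=\{x_1,\dots,x_k\}$, with $k\le t$, for which the gadget for $(H,X)$ has no minor in $\mathcal L$.

This condition is expressible in MSO over $M$. A subset of the gadget is a subset of $R\cup X$ together with one of boundedly many sets of new elements. Independence in $H\oplus K$ is definable, since $J$ is independent in $H$ exactly when $J\cup I$ is independent in $M$. It remains definable after each principal extension: by (4), $J+p$ is independent exactly when $J+f$ is independent for some $f\in F-J$. Finally, having a fixed minor is an MSO property [4]. ∎

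The only nonuniform ingredient is the list $\mathcal L$. The bound of Kanté, Kim, Kwon and Oum [11] on the size of these excluded minors makes it computable.
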